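\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title{On the quantum stochastic web and its energy growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC classes: 81Q50 (Primary), 81Q10, 46L60, 47A53 (Secondary).}

\begin{abstract}
We show that under resonance the heating of the quantum kicked harmonic oscillator has no threshold in the kick strength. At the crystal resonances, of order $3$, $4$ and $6$, the quasi-energy spectrum is purely continuous for every Planck constant and every nonzero kick strength, so the energy of every state is unbounded. If the flux is rational, then the spectrum is absolutely continuous and every state of finite energy gains energy quadratically. At the quasi-crystal resonances, which include the five-fold model of Shepelyansky and Sire, the energy absorbed by a thermal ensemble in the high temperature limit is unbounded in time, for all parameters outside a countable set.
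\end{abstract}

\maketitle

\section{Introduction}

In 1986 Zaslavsky, Zakharov, Sagdeev, Usikov and Chernikov \cite{ZZSUC} studied a harmonic oscillator kicked periodically by a standing wave, as a model of a charged particle in a magnetic field. Suppose that the oscillator turns through a rational angle $\tau=2\pi r/q$, with $q\ge3$, between two kicks. They found that the phase plane is then crossed by a \emph{stochastic web}, along which the particle gains energy however weak the kicks are. The web is periodic for $q=3,4,6$ and quasi-periodic otherwise. In 1991 Berman, Rubaev and Zaslavsky \cite{BRZ} quantized the model. Its Floquet operator on $L^2(\RR)$ is
\begin{equation}\label{eq:U}
 U=e^{-i\tau N}e^{-i\kappa\cos(\eta x)},
\end{equation}
where $N$ is the number operator, $\kappa$ is the kick strength and $\eta^2$ is the effective Planck constant. The basic problem is whether heating without a threshold survives quantization, or whether interference stops it, as it does in the non-resonant kicked rotor.

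The problem has mostly been studied by numerical and heuristic methods, in part because the model can be realized with trapped ions \cite{GCZ}. For $q=3,4,6$ the operator $U^q$ commutes with a lattice of phase space translations \cite{BRZ,BR}. This symmetry gives every eigenvalue infinite multiplicity, but does not exclude eigenvalues. Such \emph{flat bands} do occur when the cosine is replaced by a sine, and they can stop the heating completely \cite{Dana,DD}. Generic members of a related class of translation invariant maps were considered in \cite{GB}. For other $q$ there is no translation symmetry. Frasca \cite{Frasca} argued from a tight-binding analogy that every rational angle should give delocalization. For the kicked rotor, quadratic energy growth at resonance goes back to Izrailev and Shepelyansky \cite{IS}, and flat bands were excluded by Guarneri \cite{Gua}.

Two works are closest to ours. Billam and Gardiner \cite{BG} solved the cases $q=3,4,6$ explicitly when the flux $\theta=\eta^2\sin\tau/2\pi$ is an integer. Supported by numerics, they described the general picture as absolutely continuous spectrum with quadratic energy growth for rational $\theta$, and singular continuous spectrum with slower unbounded growth for irrational $\theta$. Shepelyansky and Sire \cite{SS} simulated the five-fold model. At a small Planck constant they observed a transition from suppressed spreading to diffusion as the perturbation increases. This raises the question of whether weakly kicked quasi-crystals are dynamically localized. We know of no rigorous answer in either setting that covers general values of $\eta$ and $\kappa$.

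In this paper we treat all resonances. For $q=3,4,6$ we prove that $U$ has purely continuous spectrum for all $\eta>0$ and $\kappa\ne0$, so that every state has unbounded energy, and we prove the rational half of the above picture in full (Theorem \ref{thm:crystal}). For the remaining $q$ we consider the energy absorbed by a thermal state in the limit of high temperature. It equals the mean square displacement of a coherent state, averaged over its initial position. We prove that it tends to infinity along a set of times of density one (Theorem \ref{thm:heating}). This holds for every $\kappa\neq0$ when $\theta$ is irrational, and the possible exceptions form a countable set of pairs $(\eta,\kappa)$. Thus the quasi-crystal has no localized phase in the averaged sense that is customary for ergodic operators. We do not claim that each individual wave packet spreads in this case.

The proof has two steps. First, we show that the density of states has no atoms (Theorem \ref{thm:flat}). We follow the idea of Thomas \cite{Thomas} and move the phases into the complex domain. In general there is no Bloch decomposition, and we replace the analyticity of the bands by the convexity of Fuglede--Kadison determinants, a tool from the theory of twisted $L^2$-invariants \cite{Liu,Lueck}. Far from the real phases each kick becomes hyperbolic, and a theorem of Beurling and Kahane shows that consecutive kicks are in general position. Second, we show that bounded heating forces an atom. The obstruction is the index of the annihilation operator. It is the same obstruction that forces delocalization in a Landau level \cite{BES,GKS}. We give a direct argument for it, which needs only a bound on the second moment.

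In \S\ref{sec:model} we introduce the algebra generated by the kicks and the mean heating. In \S\ref{sec:flat} we exclude flat bands. In \S\ref{sec:growth} we prove energy growth, first for crystals and then for quasi-crystals. We discuss what remains open in \S\ref{sec:conc}.

\section{The Kicked Oscillator under Resonance}\label{sec:model}

Let $p=-i\,d/dx$, $a=(x+ip)/\sqrt2$ and $N=a^*a$. We write $\cH^\sigma$ for the Hilbert space with norm $\|(N+1)^{\sigma/2}\psi\|$, and $\TT$ for the unit circle. The \emph{energy} of a unit vector $\psi\in\cH^1$ after $n$ kicks is
\[
 E_\psi(n)=\|aU^n\psi\|^2 .
\]
Throughout, $\eta>0$ and $\kappa\in\RR\setminus\{0\}$. A sequence $(x_n)$ \emph{tends to infinity in density} if $\{n\ge0:x_n\le C\}$ has density zero for every $C$.

\begin{definition}[Resonance]\label{def:res}
The oscillator \eqref{eq:U} is in \emph{$q$-resonance} if $\tau=2\pi r/q$ with $\gcd(r,q)=1$ and $q\ge3$. The resonance is a \emph{crystal} if $q\in\{3,4,6\}$, and a \emph{quasi-crystal} otherwise. Its \emph{flux} is $\theta=\eta^2\sin\tau/2\pi$. We call the flux \emph{odd} if it is a rational number whose denominator in lowest terms is odd.
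\end{definition}

We assume $q$-resonance from now on and put $F=U^q$. The goal of this section is to place $F$ in an algebra with a trace, and to express the absorbed energy through that trace (Proposition \ref{prop:mean}).

\subsection{The Algebra of Kicks}

For $z\in\CC$ let $T(z)=\exp(za^*-\bar za)$. These unitaries satisfy
\[
 T(z)T(w)=e^{i\im(z\bar w)}T(z+w),\qquad T(z)^*aT(z)=a+z,
\]
and $e^{i\tau N}T(z)e^{-i\tau N}=T(e^{i\tau}z)$. Let $e_0$ be the ground state and let $e_z=T(z)e_0$ be the coherent states, so that $ae_z=ze_z$. For $j$ modulo $q$ put
\[
 \xi_j=\frac{i\eta}{\sqrt2}e^{ij\tau},\qquad u_j=T(\xi_j),\qquad
 W_j=\exp\Big(-\frac{i\kappa}{2}(u_j+u_j^*)\Big).
\]
Since $u_0=e^{i\eta x}$ and $e^{-iq\tau N}=1$, we have
\begin{equation}\label{eq:F}
 F=W_{q-1}\cdots W_1W_0,\qquad u_ju_{j-1}=e^{2\pi i\theta}u_{j-1}u_j .
\end{equation}

\subsubsection{Phases and the Density of States}

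Let $\Lambda\subset\CC$ be the group generated by the $\xi_j$. For a crystal it is the lattice $\ZZ\xi_0+\ZZ\xi_1$. Let $\Omega$ be the torus of characters of the discrete group $\Lambda$, with Haar probability measure $d\omega$. Let $\cA$ be the $C^*$-algebra generated by the $T(\xi)$, $\xi\in\Lambda$.

We have $T(z)^*T(\xi)T(z)=\chi_z(\xi)T(\xi)$, where $\chi_z(\xi)=e^{\xi\bar z-\bar\xi z}$. No nonzero $\xi$ is annihilated by all the $\chi_z$. Hence the $\chi_z$ form a dense subgroup of $\Omega$, and the action $\omega\mapsto\omega\chi_z$ of $\CC$ is minimal and ergodic. By density, the rule $T(\xi)_\omega=\omega(\xi)T(\xi)$ is isometric on finite sums. It therefore extends to a continuous action $A\mapsto A_\omega$ of $\Omega$ on $\cA$, with
\begin{equation}\label{eq:cov}
 A_{\omega\chi_z}=T(z)^*A_\omega T(z).
\end{equation}
The operator $F_\omega$ describes the oscillator whose $j$-th kick is $\cos(\eta x+\varphi_j)$, where $e^{i\varphi_j}=\omega(\xi_j)$.

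The average $\int A_\omega\,d\omega$ is a scalar, which we call $\tr A$. This is a faithful tracial state, and $\tr T(\xi)=0$ for $\xi\ne0$. We write $\|A\|_2^2=\tr(A^*A)$, and we denote by $\cM$ the von Neumann algebra generated by $\cA$ in the GNS representation of $\tr$. The \emph{density of states} $\mu$ is the spectral measure of $F$ with respect to $\tr$. Thus
\begin{equation}\label{eq:dos}
 \mu(B)=\int_\Omega\|1_B(F_\omega)e_0\|^2\,d\omega
\end{equation}
for Borel sets $B\subset\TT$. By a \emph{flat band} we mean an atom of $\mu$.

\subsubsection{Entire Elements}

Let $|\xi|_\Lambda$ be the word length in the generators $\xi_j$. Let $\cA_0$ consist of the series $A=\sum\hat A(\xi)T(\xi)$ such that $\sum|\hat A(\xi)|e^{R|\xi|_\Lambda}<\infty$ for all $R$. These norms are submultiplicative, so $\cA_0$ is a $*$-algebra closed under the exponential. In particular $F\in\cA_0$. Every $A\in\cA_0$ is bounded on $\cH^1$, and
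\[
 \partial A:=[a,A]=\sum\xi\hat A(\xi)T(\xi)\in\cA_0,\qquad (\partial A)_\omega=\partial(A_\omega).
\]
By duality and interpolation, $A$ is bounded on $\cH^\sigma$ for $|\sigma|\le1$. The same is true of every $T(z)$.

\subsection{The Mean Heating}

For $n\in\ZZ$ put $c_n=F^{-n}\partial(F^n)\in\cA_0$. Then
\begin{equation}\label{eq:cocycle}
 F^{-n}aF^n=a+c_n,\qquad c_{n+m}=c_m+F^{-m}c_nF^m .
\end{equation}
We call $M(n)=\|c_n\|_2^2$ the \emph{mean heating}. To explain the name, recall that the thermal state with mean energy $R$ is
\[
 \rho_R=\frac1{1+R}\Big(\frac R{1+R}\Big)^N=\int|e_z\rangle\langle e_z|\,d\gamma_R(z),
 \qquad d\gamma_R=\frac{e^{-|z|^2/R}}{\pi R}\,d^2z .
\]

\begin{prop}[Mean heating]\label{prop:mean}
For every $n$,
\begin{align*}
 M(n)&=\lim_{R\to\infty}\Tr\big(\rho_R(F^{-n}NF^n-N)\big)\\
 &=\lim_{R\to\infty}\int\|(a-z)F^ne_z\|^2\,d\gamma_R(z)
 =\int_\Omega\|aF_\omega^ne_0\|^2\,d\omega .
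\end{align*}
\end{prop}

\begin{proof}
By \eqref{eq:cocycle}, $\|aF_\omega^ne_0\|=\|(c_n)_\omega e_0\|$, which gives the last expression. Likewise $\|(a-z)F^ne_z\|=\|c_ne_z\|$. We have
\[
 \langle e_z,T(\xi)e_z\rangle=e^{-|\xi|^2/2}\chi_z(\xi),\qquad \int\chi_z(\xi)\,d\gamma_R=e^{-R|\xi|^2}.
\]
Hence $\int\langle e_z,Ae_z\rangle\,d\gamma_R\to\tr A$ for $A\in\cA_0$. Taking $A=c_n^*c_n$ gives the second expression. For the first, note that
\[
 \|aF^ne_z\|^2-|z|^2=\|c_ne_z\|^2+2\re\big(\bar z\langle e_z,c_ne_z\rangle\big),
\]
and that
\[
 \Big|\int\bar z\langle e_z,c_ne_z\rangle\,d\gamma_R\Big|\le\sum_{\xi\ne0}|\hat c_n(\xi)|\,R|\xi|e^{-R|\xi|^2}.
\]
Each term tends to zero and is at most $|\hat c_n(\xi)|/|\xi|$. The number $\xi/\xi_0$ is a nonzero algebraic integer whose conjugates have modulus at most $|\xi|_\Lambda$. Its norm has modulus at least one, so $1/|\xi|\le|\xi|_\Lambda^q/|\xi_0|$. Dominated convergence finishes the proof.
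\end{proof}

\section{Absence of Flat Bands}\label{sec:flat}

The goal of this section is Theorem \ref{thm:flat}. In \S\ref{ssec:complex} we show that the mass of a flat band is unchanged at complex phases, and we give a criterion for it to vanish at infinity. We check the criterion in \S\ref{ssec:trans} when the flux is not odd, and in \S\ref{ssec:matrices} for crystals with rational flux. The remaining parameters are treated in \S\ref{ssec:rest}.

\subsection{Complex Phases}\label{ssec:complex}

Let $A$ be a square matrix over a von Neumann algebra with a faithful normal tracial state. We write $\nul A$ for the trace of its kernel projection, summed along the diagonal. This is the von Neumann dimension of its kernel. Thus $\mu(\{\lambda\})=\nul(F-\lambda)$. The formula
\[
 \nul A=\inf_{\varepsilon>0}\tr\big(\varepsilon(A^*A+\varepsilon)^{-1}\big)
\]
shows that $\nul$ is upper semicontinuous for $\|\cdot\|_2$ on norm bounded sets.

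Given an additive map $\ell:\Lambda\to\RR$ and $t\in\CC$, put
\[
 A(t)=\sum\hat A(\xi)e^{t\ell(\xi)}T(\xi),\qquad A\in\cA_0 .
\]
The map $A\mapsto A(t)$ is an algebra homomorphism, and $A(t)$ is entire in $t$.

\begin{lemma}[Constant nullity]\label{lem:null}
For $A\in\cA_0$, the number $\nul A(t)$ does not depend on $t$.
\end{lemma}

\begin{proof}
Put $B=A(t)^*A(t)+\varepsilon$ and $f_\varepsilon(t)=\tr\log B$. Omitting the argument $t$, we have $\partial_tf_\varepsilon=\tr(B^{-1}A^*A')$ and
\begin{equation}\label{eq:subh}
\begin{split}
 \partial_{\bar t}\partial_tf_\varepsilon
 &=\tr\big(B^{-1}(A')^*(1-AB^{-1}A^*)A'\big)\\
 &=\varepsilon\tr\big(B^{-1}(A')^*(AA^*+\varepsilon)^{-1}A'\big)\ge0 .
\end{split}
\end{equation}
For real $y$ we have $A(t+iy)=A(t)_\omega$ with $\omega=e^{iy\ell}$. So $f_\varepsilon$ depends only on $\re t$, and by \eqref{eq:subh} it is convex. As $\varepsilon\to0$,
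\[
 f_\varepsilon(t)/\log(1/\varepsilon)\longrightarrow-\nul A(t).
\]
The limit is a bounded convex function of $\re t\in\RR$, and hence is constant.
\end{proof}

From now on we fix $\ell(\xi)=\re(\xi\bar z_0)$, with $z_0$ chosen so that $y_j:=|\ell(\xi_j)|>0$ for all $j$. Let $v_j=u_j$ if $\ell(\xi_j)>0$, and $v_j=u_j^*$ otherwise. Then $F(t)=W_{q-1}(t)\cdots W_0(t)$, where for real $t$
\begin{equation}\label{eq:Wt}
 W_j(t)=\exp\big(-i\kappa\cosh(ty_j)\re v_j+\kappa\sinh(ty_j)\im v_j\big).
\end{equation}

\begin{lemma}[Hyperbolic limit]\label{lem:hyp}
Let $v_0,\dots,v_{q-1}$ be unitaries in a von Neumann algebra with a faithful normal tracial state, and suppose that each $\im v_j$ has trivial kernel. Define $W_j(t)$ by \eqref{eq:Wt}, and put $P_j=1_{(0,\infty)}(\kappa\im v_j)$. Assume that
\begin{equation}\label{eq:trans}
 P_{j-1}\wedge(1-P_j)=0\qquad\text{for all }j\text{ modulo }q .
\end{equation}
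Then $\nul(W_{q-1}(t)\cdots W_0(t)-\lambda)\to0$ as $t\to+\infty$, for every $\lambda\in\TT$.
\end{lemma}

\begin{proof}
Put $\lambda_{q-1}=\lambda$, and $\lambda_j=1$ for the other $j$. The map $(f_j)\mapsto f_0$ is an isomorphism of Hilbert modules from the solution space of the cyclic system
\[
 \lambda_jf_{j+1}-W_j(t)f_j=0,\qquad j\text{ modulo }q,
\]
onto the kernel in question. Multiply the $j$-th equation by the invertible element $(1-P_j)-P_jW_j(t)^{-1}$. It becomes
\[
 \lambda_j\big[(1-P_j)-P_jW_j(t)^{-1}\big]f_{j+1}+\big[P_j-(1-P_j)W_j(t)\big]f_j=0 .
\]
By \eqref{eq:Wt}, both $P_jW_j(t)^{-1}$ and $(1-P_j)W_j(t)$ are contractions for $t>0$, and they tend to zero in $\|\cdot\|_2$. So the matrix of the system stays bounded and converges in $\|\cdot\|_2$ to the matrix of
\[
 \lambda_j(1-P_j)f_{j+1}+P_jf_j=0 .
\]
The two terms here are orthogonal, so both vanish. Hence $f_j$ lies in the ranges of both $P_{j-1}$ and $1-P_j$, and $f_j=0$ by \eqref{eq:trans}. The upper semicontinuity of $\nul$ gives the claim.
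\end{proof}

\subsection{Transversality of Consecutive Kicks}\label{ssec:trans}

We use the following theorem of Beurling and Kahane \cite{Beu,Kah}. Suppose that $S\subset\ZZ$ has uniform density $d$, that is, $\#(S\cap I)/\#I\to d$ uniformly as the length of the integer interval $I$ grows. If $K\subset\RR/\ZZ$ is an arc of length greater than $d$, then there is $c>0$ such that
\begin{equation}\label{eq:BK}
 \int_K\Big|\sum_{n\in S}f_ne^{2\pi int}\Big|^2dt\ge c\sum_{n\in S}|f_n|^2\qquad\text{for all }f\in\ell^2(S).
\end{equation}
Applying such theorems to the return times of a rotation is familiar from the sampling theory of quasi-crystals \cite{MM}.

\begin{lemma}[Transversality]\label{lem:trans}
Suppose that $\theta$ is not odd. If $I,J\subset\TT$ are half circles, then $1_I(u_{j-1})\wedge1_J(u_j)=0$ in $\cM$.
\end{lemma}

\begin{proof}
Write $u=u_{j-1}$, $v=u_j$, $P=1_I(u)$ and $Q=1_J(v)$. The vectors $\xi_{j-1}$ and $\xi_j$ are linearly independent over $\RR$, so $\tr(u^mv^n)=0$ unless $m=n=0$. By \eqref{eq:F}, the GNS representation of the algebra generated by $u,v$ is therefore given on $L^2(\RR/\ZZ;\ell^2(\ZZ))$ by
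\[
 (uf)_n(y)=e^{2\pi i(y-n\theta)}f_n(y),\qquad (vf)_n(y)=f_{n-1}(y).
\]

If $f$ is in the range of $P$, then $f(y)$ is supported in
\[
 S_y=\{n:e^{2\pi i(y-n\theta)}\in I\}.
\]
For almost every $y$ this set has uniform density $1/2$. For irrational $\theta$ this follows from unique ergodicity. For an even denominator it follows from the invariance of each orbit under a half turn.

Let $J'\subset J$ be an arc of normalized length $|J'|<1/2$, and put $Q'=1_{J'}(v)$. If $f$ is in the range of $Q'$, then $\sum f_n(y)e^{2\pi int}$ vanishes on an arc of length greater than $1/2$. So $P\wedge Q'=0$ by \eqref{eq:BK}. The projections $P\wedge Q$ and $Q'$ lie under $Q$ and have trivial intersection. Hence $\tr(P\wedge Q)\le\tr(Q-Q')=1/2-|J'|$. Now let $J'$ increase to $J$.
\end{proof}

\subsection{The Resonant Floquet Matrices}\label{ssec:matrices}

In this subsection the resonance is a crystal, and $\theta$ is rational with denominator $s\ge1$ in lowest terms. Let $C_0,C_1$ be the clock and shift matrices of size $s$, with $C_1C_0=e^{2\pi i\theta}C_0C_1$. For $k=(k_0,k_1)\in(\RR/2\pi\ZZ)^2$ put
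\[
 \pi_k(u_0)=e^{ik_0}C_0,\qquad\pi_k(u_1)=e^{ik_1}C_1 .
\]
On monomials one checks that, with $dk$ normalized,
\begin{equation}\label{eq:fiber}
 \tr A=\frac1s\int\Tr\pi_k(A)\,dk,\qquad
 \pi_k(\partial A)=-i(\xi_0\partial_{k_0}+\xi_1\partial_{k_1})\pi_k(A).
\end{equation}
Since $\tr$ is faithful, the first identity shows that each $\pi_k$ extends to $\cA$. The \emph{Floquet matrix} $\pi_k(F)$ is unitary for real $k$ and extends to an entire function of $k\in\CC^2$.

\begin{lemma}\label{lem:det}
For every $\lambda\in\TT$, the function $\det(\pi_k(F)-\lambda)$ is not identically zero.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:hyp} to the matrices $\pi_k(v_j)$, which we again call $v_j$, at a suitable real $k$. Consecutive ones commute up to a primitive $s$-th root of unity. So the spectrum of $v_j$ is simple and consists of the $s$-th roots of a number $\alpha_j\in\TT$.

We first choose $k$ so that $\im\alpha_j>0$ for all $j$. The $v_j$ represent the $T(\xi)$ with $\xi\in\{\pm\xi_0,\dots,\pm\xi_{q-1}\}$ and $\ell(\xi)>0$. For $q=4$ these $\xi$ form a basis $\xi',\xi''$ of $\Lambda$. The corresponding numbers $(\alpha',\alpha'')$ take every value in $\TT^2$ as $k$ varies, so the choice is possible. For $q=3,6$ the vectors are $\xi'$, $\xi''$ and $\xi'+\xi''$, where again $\xi',\xi''$ is a basis. Since
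\[
 T(s\xi')T(s\xi'')=e^{\pm i\pi s^2\theta}T(s\xi'+s\xi''),
\]
the third number is $\pm\alpha'\alpha''$, with a sign independent of $k$. We take $\alpha'=\alpha''=e^{i\pi/4}$ for the plus sign and $\alpha'=\alpha''=e^{3i\pi/4}$ for the minus sign.

With this choice no $v_j$ has a real eigenvalue, and each has exactly $\lceil s/2\rceil$ eigenvalues in the upper half plane. Hence all the $P_j$ have the same rank $m$.

It remains to check \eqref{eq:trans}. Let $g_0$ be a unit eigenvector of $v_{j-1}$, let $\beta^s=\alpha_j$, and put $g_n=\beta^{-n}v_j^ng_0$ for $n$ modulo $s$. This is an orthonormal eigenbasis of $v_{j-1}$. Moreover $\sum_ne^{-2\pi iln/s}g_n$ is an eigenvector of $v_j$ with eigenvalue $\beta e^{2\pi il/s}$. A vector $\sum f_ng_n$ in the range of $P_{j-1}$ has at most $m$ nonzero coefficients. If it is also annihilated by $P_j$, then $\sum_nf_ne^{2\pi iln/s}=0$ for $m$ consecutive values of $l$. This Vandermonde system forces $f=0$.

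The nullity of a matrix is a multiple of $1/s$. So Lemma \ref{lem:hyp} shows that $\pi_k(F(t))-\lambda$ is invertible for large $t$. But $\pi_k(F(t))$ is the Floquet matrix at the complex point $k-it(\ell(\xi_0),\ell(\xi_1))$.
\end{proof}

\begin{prop}[Bands]\label{prop:bands}
Locally on an open set of $k$ of full measure,
\begin{equation}\label{eq:bands}
 \pi_k(F)=\sum_me^{i\varepsilon_m(k)}\Pi_m(k),
\end{equation}
where the quasi-energies $\varepsilon_m$ and the spectral projections $\Pi_m$ are real analytic, and $\nabla\varepsilon_m\ne0$ almost everywhere. In particular, $\mu$ is absolutely continuous.
\end{prop}

\begin{proof}
The number of distinct eigenvalues is maximal outside the zero set of a nonzero real analytic function. Where it is maximal, the eigenvalues and the projections are locally analytic. By Lemma \ref{lem:det} no $\varepsilon_m$ is constant on an open set, so its gradient vanishes only on a null set. By \eqref{eq:fiber}, $\mu$ is a countable sum of images of absolutely continuous measures under submersions.
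\end{proof}

\subsection{Continuity of the Density of States}\label{ssec:rest}

We can now prove the main result of this section.

\begin{thm}[No flat bands]\label{thm:flat}
Assume $q$-resonance as in Definition \ref{def:res}.
\begin{enumerate}
\item[(i)] If the flux is not odd, or if $q\in\{3,4,6\}$, then $\mu$ has no atoms for every $\kappa\ne0$.
\item[(ii)] In the remaining case, $\mu$ has no atoms for every $\kappa$ outside a countable set.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The spectral measure of each $u_j$ in $\cM$ is Lebesgue measure, so $\im v_j$ has trivial kernel. If the flux is not odd, Lemma \ref{lem:trans} gives \eqref{eq:trans}. By Lemmas \ref{lem:null} and \ref{lem:hyp},
\[
 \mu(\{\lambda\})=\nul(F(t)-\lambda)\longrightarrow0\qquad(t\to+\infty).
\]
Crystals with odd flux are covered by Proposition \ref{prop:bands}.

(ii) We first show that the spectral measure of $H=\frac12\sum_j(u_j+u_j^*)$ has no atoms. Use Lemma \ref{lem:null} with the additive map $\xi\mapsto\re(\xi\bar\xi_0)$. For each $E\in\RR$, the element $e^{-t|\xi_0|^2}(H(t)-E)$ converges in norm to a nonzero multiple of $u_0$ as $t\to+\infty$. It is thus invertible for large $t$, and $\nul(H-E)=0$.

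Now let $\kappa$ be complex. The function $G(\kappa)=(F-1)/\kappa$ is entire, with $G(0)=-iH$. For $\zeta=(\kappa,w)\in\CC^2$ put
\[
 A(\zeta)=G(\kappa)-w,\qquad f(\zeta)=\tr\log\big(A(\zeta)^*A(\zeta)\big).
\]
The computation \eqref{eq:subh} applies on every complex line, so $f$ is a decreasing limit of plurisubharmonic functions. It is finite when $|w|>\|G(\kappa)\|$, and hence it is plurisubharmonic.

For $\delta>0$ let $Y_\delta$ be the set of points $\zeta_0$ near which
\[
 f(\zeta)\le2\delta\log|\zeta-\zeta_0|+O(1).
\]
This is the set where the Lelong number of $f$ is at least $2\delta$. By Siu's theorem \cite{Siu}, such a set is analytic. As $Y_\delta\subset\{|w|\le\|G(\kappa)\|\}$, its projection to the $\kappa$-plane is proper. By Remmert's proper mapping theorem the image is analytic, so it is either discrete or all of $\CC$.

The image does not contain $0$. Indeed, $f(0,\cdot)$ is twice the logarithmic potential of the spectral measure of $-iH$. A point $(0,w_0)\in Y_\delta$ would give this measure an atom at $w_0$. So the image is discrete.

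Finally, suppose that $\nul A(\zeta_0)\ge\delta$, and let $P$ be the kernel projection. Then $\|A(\zeta)P\|\le C|\zeta-\zeta_0|$ near $\zeta_0$. Hence the spectral measure of $A(\zeta)^*A(\zeta)$ gives mass at least $\delta$ to $[0,C^2|\zeta-\zeta_0|^2]$, and $\zeta_0\in Y_\delta$. An atom $\lambda$ of $\mu$ of mass at least $\delta$ gives such a point, namely $\zeta_0=(\kappa,(\lambda-1)/\kappa)$. Taking $\delta=1,\frac12,\frac13,\dots$ proves (ii).
\end{proof}

Only countably many $\eta$ give an odd flux. So flat bands can occur for at most countably many resonant triples $(\tau,\eta,\kappa)$ with $\kappa\ne0$.

\section{Energy Growth}\label{sec:growth}

In this section we turn Theorem \ref{thm:flat} into statements about the energy. We treat crystals in \S\ref{ssec:crystal}. The argument in \S\ref{ssec:quasi} applies to every resonance, and in particular to quasi-crystals.

\subsection{The Crystal Resonances}\label{ssec:crystal}

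For a crystal the density of states controls every spectral measure. This rests on a formula that is also used in \cite{BGS}. The passage from Floquet matrices to a quadratic law, with a coefficient given by the slopes of the bands, follows \cite{IS} for the rotor and \cite{DZ} for the Fermi--Ulam accelerator. Here Proposition \ref{prop:bands} ensures that the coefficient never vanishes.

\begin{thm}[Energy growth in crystals]\label{thm:crystal}
Assume $q$-resonance with $q\in\{3,4,6\}$, and let $\eta>0$ and $\kappa\ne0$ be arbitrary.
\begin{enumerate}
\item[(i)] The operator $U$ has purely continuous spectrum. For every unit vector $\psi\in\cH^1$, the energy $E_\psi(n)$ tends to infinity in density.
\item[(ii)] If $\theta$ is rational, then $U$ has purely absolutely continuous spectrum. For every unit vector $\psi\in\cH^1$, the limit of $E_\psi(n)/n^2$ exists and is positive.
\end{enumerate}
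\end{thm}

\begin{proof}
Let $\psi$ be a Schwartz function. Since $\Lambda$ is a lattice, the series
\[
 h=\sum_{\xi\in\Lambda}\langle\psi,T(\xi)\psi\rangle\,T(-\xi)
\]
converges absolutely, and $\langle\psi,A\psi\rangle=\tr(Ah)$ for all $A\in\cA$. The normal functionals on $\cM$ form a norm closed subspace of $\cA^*$. So for every unit vector $\psi\in L^2(\RR)$, the state $A\mapsto\langle\psi,A\psi\rangle$ extends to a normal state $\phi_\psi$ of $\cM$. In particular, every spectral measure of $F=U^q$ is absolutely continuous with respect to $\mu$. Both spectral statements now follow from Theorem \ref{thm:flat} and Proposition \ref{prop:bands}.

The projection $\Pi=1_{[0,K)}(N)$ has finite rank, and $E_\psi(n)\ge K(1-\|\Pi U^n\psi\|^2)$. By Wiener's lemma on continuous measures, the Ces\`aro means of $\|\Pi U^n\psi\|^2$ tend to zero. This proves (i).

Let $\theta$ be rational. By \eqref{eq:fiber} and \eqref{eq:bands}, for almost every $k$,
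\[
 \frac{\pi_k(c_n)}n\longrightarrow\sum_m\big(\xi_0\partial_{k_0}\varepsilon_m+\xi_1\partial_{k_1}\varepsilon_m\big)\Pi_m(k).
\]
The limit is invertible almost everywhere, because $\nabla\varepsilon_m\ne0$ and $\xi_0,\xi_1$ are linearly independent over $\RR$. By \eqref{eq:cocycle} we have $\|c_n\|\le n\|c_1\|$. Therefore $c_n^*c_n/n^2$ is bounded and converges in $\|\cdot\|_2$ to a positive element $V\in\cM$ with trivial kernel. Since $\phi_\psi$ is normal,
\[
 \frac{E_\psi(qn)}{n^2}=\frac{\|(a+c_n)\psi\|^2}{n^2}\longrightarrow\phi_\psi(V)>0 .
\]
A single kick changes $\sqrt{E_\psi}$ by at most $\|\partial W_0\|$. Hence $E_\psi(n)/n^2\to\phi_\psi(V)/q^2$.
\end{proof}

\begin{example}[Integer flux]
For $q=4$ and $\theta\in\ZZ$ all kicks commute, and $F=\exp(-2i\kappa(\cos\eta x+\cos\eta p))$. Then $c_n=nc_1$ and $M(n)=2\kappa^2\eta^2n^2$. This is the case solved in \cite{BG}. With a sine in place of the cosine, opposite kicks cancel and $F=1$ \cite{Dana,DD}. So Theorem \ref{thm:crystal} cannot follow from translation symmetry alone.
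\end{example}

\subsection{The Quasi-Crystal Resonances}\label{ssec:quasi}

For a quasi-crystal the group $\Lambda$ is dense, and the preceding comparison of spectral measures with $\mu$ is not available. We argue instead that bounded heating produces a perturbation of $a$ which commutes with $F_\omega$. Its index then yields a flat band.

\subsubsection{A Maximal Inequality}

Put $X=\cH^{1/2}$ and $X'=\cH^{-1/2}$. The operator $a:X\to X'$ is onto, with kernel $\CC e_0$, so it is Fredholm of index one. Every bounded operator on $L^2(\RR)$ is compact from $X$ to $X'$. The perturbation we need will only be square integrable, and the next lemma lets us handle it.

\begin{lemma}\label{lem:max}
There is a constant $C$ such that, for all $A\in\cA$ and $\delta>0$,
\[
 \big|\{\omega\in\Omega:\|A_\omega\|_{X\to X'}>\delta\}\big|\le C\delta^{-2}\|A\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $g(\omega)=\|A_\omega e_0\|^2+\|A_\omega^*e_0\|^2$, so that $\int g=2\|A\|_2^2$. Let $g^*(\omega)$ be the supremum of the averages of $z\mapsto g(\omega\chi_z)$ over discs centered at the origin. Wiener's maximal inequality for measure preserving actions of $\RR^2$ \cite{Wiener} states that $|\{g^*>t\}|\le Ct^{-1}\int g$. It thus suffices to prove $\|A_\omega\|_{X\to X'}^2\le Cg^*(\omega)$.

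Let $Q_k$, $k\ge0$, be the spectral projection onto $2^k\le N+1<2^{k+1}$. The operator $\pi^{-1}\int_{|z|^2\le R}|e_z\rangle\langle e_z|\,d^2z$ is diagonal in the Hermite basis. By Markov's inequality its $n$-th entry satisfies
\[
 \int_0^R\frac{t^ne^{-t}}{n!}\,dt\ge1-\frac{n+1}R .
\]
For $R=2^{k+2}$ this operator therefore dominates $Q_k/2$. By \eqref{eq:cov},
\[
 \|A_\omega Q_k\|^2\le\Tr(A_\omega Q_kA_\omega^*)\le\frac2\pi\int_{|z|^2\le2^{k+2}}\|A_\omega e_z\|^2\,d^2z\le2^{k+3}g^*(\omega).
\]
The same bound holds for $A_\omega^*$. Using the better of the two bounds, we obtain
\[
 \|Q_l(N+1)^{-1/4}A_\omega(N+1)^{-1/4}Q_k\|\le\sqrt{8g^*(\omega)}\;2^{-|k-l|/4}.
\]
The Schur test gives the claim.
\end{proof}

\subsubsection{The Index Obstruction}

\begin{prop}\label{prop:index}
If $\sup_nM(n)<\infty$, then $\mu$ has an atom.
\end{prop}

\begin{proof}
\emph{Step 1: a conserved operator.}
The averages $b_L=L^{-1}\sum_{n=0}^{L-1}c_n$ are bounded in $L^2(\cM,\tr)$. By \eqref{eq:cocycle},
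\[
 c_1+F^{-1}b_LF-b_L=c_L/L\longrightarrow0 .
\]
So a weak limit point $b\in L^2(\cM,\tr)$ satisfies $\partial F+bF-Fb=0$.

Choose $A_k\in\cA$ with $\|A_k-b\|_2\le4^{-k}$, and put $R_k=\partial F+A_kF-FA_k$. Both $\|A_{k+1}-A_k\|_2$ and $\|R_k\|_2$ are at most $2\cdot4^{-k}$. Let $\Omega_0$ be the set of $\omega$ for which $(A_k)_\omega$ converges and $(R_k)_\omega$ tends to zero, in the norm of operators from $X$ to $X'$. This is a Borel set, and it is invariant by \eqref{eq:cov}. It has full measure, by Lemma \ref{lem:max} with $\delta=2^{-k}$ and the Borel--Cantelli lemma.

For $\omega\in\Omega_0$ put
\[
 D_\omega=a+\lim_k(A_k)_\omega:X\to X'.
\]
The limit is compact, so $D_\omega-z$ is Fredholm of index one for every $z\in\CC$. Moreover
\begin{equation}\label{eq:D}
 D_\omega F_\omega=F_\omega D_\omega,\qquad D_{\omega\chi_w}=T(w)^*(D_\omega-w)T(w).
\end{equation}

\emph{Step 2: a finite set of eigenvalues.}
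For $\omega\in\Omega_0$ and $\lambda\in\TT$ consider the operators
\[
 L_{\omega,\lambda}(z)=(D_\omega-z,\;F_\omega-\lambda):X\to X'\oplus L^2(\RR).
\]
They have closed range and finite dimensional kernel, since the first component is Fredholm. Let $Z_{\omega,\lambda}$ be the set of $z$ for which the kernel is nonzero, and put
\[
 \Sigma(\omega)=\{\lambda\in\TT:Z_{\omega,\lambda}=\CC\}.
\]

For a linear pencil of semi-Fredholm operators, the dimension of the kernel is constant on a small punctured neighborhood of any point, and is at least as large at the point itself \cite[Theorems IV.5.22 and IV.5.31]{Kato}. So the set of accumulation points of $Z_{\omega,\lambda}$ is open and closed. Hence $Z_{\omega,\lambda}$ is either discrete or all of $\CC$.

For each $z$, the kernel of $D_\omega-z$ is nonzero, finite dimensional and invariant under $F_\omega$. It therefore contains an eigenvector of $F_\omega$. Thus $\CC$ is the union of the sets $Z_{\omega,\lambda}$ over the eigenvalues $\lambda$ of the unitary $F_\omega$, of which there are only countably many. These sets cannot all be discrete, so $\Sigma(\omega)$ is not empty. It is finite, because its elements are eigenvalues of $F_\omega$ on $\ker D_\omega$. By \eqref{eq:cov} and \eqref{eq:D}, we have $\Sigma(\omega\chi_w)=\Sigma(\omega)$ for all $w$.

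\emph{Step 3: ergodicity.}
Let $(z_i)_{i\ge1}$ be dense in $\CC$, and put
\[
 \Gamma(\omega,\lambda)=\sum_i2^{-i}\min\Big\{1,\inf_{\|\psi\|_X=1}\|L_{\omega,\lambda}(z_i)\psi\|\Big\}.
\]
Each infimum may be taken over a countable dense set, so $\Gamma$ is Borel in $\omega$. It is also Lipschitz in $\lambda$. Since the ranges are closed, $\Gamma(\omega,\lambda)=0$ exactly when $\lambda\in\Sigma(\omega)$. Hence, for each closed arc $I$, the set $\{\omega:\Sigma(\omega)\cap I\ne\emptyset\}$ is Borel and invariant. By ergodicity it has measure zero or one. Using the arcs with rational endpoints, we conclude that the finite set $\Sigma(\omega)$ is almost everywhere constant.

In particular there is one number $\lambda$ which is an eigenvalue of $F_\omega$ for almost every $\omega$. Suppose that $\mu(\{\lambda\})=0$. By \eqref{eq:dos} and \eqref{eq:cov}, for almost every $\omega$ the projection $1_{\{\lambda\}}(F_\omega)$ annihilates all the $e_{z_i}$. These vectors span a dense subspace, so the projection vanishes. This is a contradiction.
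\end{proof}

\subsubsection{Unbounded Heating}

\begin{thm}[Unbounded heating]\label{thm:heating}
Assume $q$-resonance with any $q\ge3$, and let $\eta>0$ and $\kappa\ne0$. For a quasi-crystal with odd flux, assume also that $\kappa$ lies outside the countable set of Theorem \ref{thm:flat}(ii).
\begin{enumerate}
\item[(i)] The mean heating $M(n)$ tends to infinity in density. In particular,
\[
 \sup_{z\in\CC}\,\sup_{n\ge0}\|(a-z)U^{qn}e_z\|=\infty .
\]
\item[(ii)] For a residual set of phases $\omega\in\Omega$, there is a residual set of $\psi\in\cH^1$ whose energy $\|aF_\omega^n\psi\|^2$ is unbounded in $n\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Theorem \ref{thm:flat} and Proposition \ref{prop:index}, $M$ is unbounded. By \eqref{eq:cocycle}, the function $\sqrt M$ is even and subadditive on $\ZZ$. Suppose that $S=\{n\ge0:M(n)\le C\}$ has positive upper density. Then a maximal family of pairwise disjoint translates $S+t_1,\dots,S+t_m$ is finite. By maximality, every integer lies in some $t_i+S-S$. Hence
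\[
 \sqrt{M(n)}\le2\sqrt C+\max_i\sqrt{M(t_i)}
\]
for all $n$, a contradiction. The second assertion follows from Proposition \ref{prop:mean}.

(ii) For each $C$, the set
\[
 \Omega_C=\{\omega:\|F_\omega^n\|_{\cH^1\to\cH^1}\le C\text{ for all }n\ge0\}
\]
is closed. Suppose that it has an interior point. By minimality, finitely many of its translates by characters $\chi_z$ cover $\Omega$. By \eqref{eq:cov}, the norms $\|F_\omega^n\|_{\cH^1\to\cH^1}$ are then bounded uniformly in $\omega$ and $n$. By Proposition \ref{prop:mean} this contradicts (i). So every $\Omega_C$ is nowhere dense. For $\omega$ outside $\bigcup_{C\in\mathbb N}\Omega_C$, the Banach--Steinhaus theorem gives the required set of $\psi$.
\end{proof}

\begin{example}[The five-fold web]
Let $q=5$, as in \cite{SS}. The flux is irrational for all but countably many values of the Planck constant $\eta^2$. This includes every algebraic value, because $\pi$ is transcendental. For each such value, however small, the mean heating is unbounded at every nonzero kick strength. So the transition observed in \cite{SS} does not separate bounded from unbounded mean heating. By Theorem \ref{thm:heating}(ii), there are also arbitrarily small modulations of the phase of the standing wave, of period five, under which a generic initial state has unbounded energy.
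\end{example}

\section{Concluding remarks}\label{sec:conc}

We have shown that quantization does not create a threshold for heating at resonance. For crystals this holds for all parameters and all initial states. For quasi-crystals it holds in the mean, outside a countable set of parameters. In both cases the reason is that the density of states has no atoms.

Several questions remain. The first concerns individual states of the unmodulated quasi-crystal. Theorem \ref{thm:heating} is compatible with pure point spectrum for $U$, and with bounded energy for a given wave packet. As in a disordered Landau level, the mean could be driven by rare states of very large extent.

The second is the rate of growth. Except for crystals with rational flux we obtain none. A power law by our method would require H\"older continuity of the density of states, which Lemma \ref{lem:null} does not provide. For crystals with irrational flux we have proved that the spectrum is continuous, but not that it is singular, as described in \cite{BG}.

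Finally, we expect the exceptional set in Theorem \ref{thm:flat}(ii) to be empty. For an odd flux the sets $S_y$ in Lemma \ref{lem:trans} can have density greater than $1/2$, so a finer limit than that of Lemma \ref{lem:hyp} is needed.

\begin{thebibliography}{99}

\bibitem{BES} J. Bellissard, A. van Elst and H. Schulz-Baldes, \emph{The noncommutative geometry of the quantum Hall effect}, J. Math. Phys. \textbf{35} (1994), 5373--5451.

\bibitem{BGS} J. Bellissard, I. Guarneri and H. Schulz-Baldes, \emph{Phase-averaged transport for quasi-periodic Hamiltonians}, Comm. Math. Phys. \textbf{227} (2002), 515--539.

\bibitem{BRZ} G. P. Berman, V. Yu. Rubaev and G. M. Zaslavsky, \emph{The problem of quantum chaos in a kicked harmonic oscillator}, Nonlinearity \textbf{4} (1991), 543--566.

\bibitem{Beu} A. Beurling, \emph{The collected works of Arne Beurling}, Vol. 2, Birkh\"auser, Boston, 1989.

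\bibitem{BG} T. P. Billam and S. A. Gardiner, \emph{Quantum resonances in an atom-optical $\delta$-kicked harmonic oscillator}, Phys. Rev. A \textbf{80} (2009), 023414.

\bibitem{BR} F. Borgonovi and L. Rebuzzini, \emph{Translational invariance in the kicked harmonic oscillator}, Phys. Rev. E \textbf{52} (1995), 2302--2309.

\bibitem{Dana} I. Dana, \emph{Quantum suppression of diffusion on stochastic webs}, Phys. Rev. Lett. \textbf{73} (1994), 1609--1612.

\bibitem{DD} I. Dana and D. L. Dorofeev, \emph{General approach to the quantum kicked particle in a magnetic field: quantum-antiresonance transition}, Phys. Rev. E \textbf{72} (2005), 046205.

\bibitem{DZ} C. Dong and J. Zhou, \emph{On the original Ulam's problem and its quantization}, arXiv preprint, 2025.

\bibitem{Frasca} M. Frasca, \emph{Quantum kicked dynamics and classical diffusion}, arXiv:chao-dyn/9701007, 1997.

\bibitem{GCZ} S. A. Gardiner, J. I. Cirac and P. Zoller, \emph{Quantum chaos in an ion trap: the delta-kicked harmonic oscillator}, Phys. Rev. Lett. \textbf{79} (1997), 4790--4793.

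\bibitem{GKS} F. Germinet, A. Klein and J. H. Schenker, \emph{Dynamical delocalization in random Landau Hamiltonians}, Ann. of Math. \textbf{166} (2007), 215--244.

\bibitem{Gua} I. Guarneri, \emph{On the spectrum of the resonant quantum kicked rotor}, Ann. Henri Poincar\'e \textbf{10} (2009), 1097--1110.

\bibitem{GB} I. Guarneri and F. Borgonovi, \emph{Generic properties of a class of translation invariant quantum maps}, J. Phys. A \textbf{26} (1993), 119--132.

\bibitem{IS} F. M. Izrailev and D. L. Shepelyansky, \emph{Quantum resonance for a rotator in a nonlinear periodic field}, Theoret. and Math. Phys. \textbf{43} (1980), 553--561.

\bibitem{Kah} J.-P. Kahane, \emph{Pseudo-p\'eriodicit\'e et s\'eries de Fourier lacunaires}, Ann. Sci. \'Ecole Norm. Sup. \textbf{79} (1962), 93--150.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, Berlin, 1976.

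\bibitem{Liu} Y. Liu, \emph{Degree of $L^2$-Alexander torsion for 3-manifolds}, Invent. Math. \textbf{207} (2017), 981--1030.

\bibitem{Lueck} W. L\"uck, \emph{Twisting $L^2$-invariants with finite-dimensional representations}, J. Topol. Anal. \textbf{10} (2018), 723--816.

\bibitem{MM} B. Matei and Y. Meyer, \emph{Simple quasicrystals are sets of stable sampling}, Complex Var. Elliptic Equ. \textbf{55} (2010), 947--964.

\bibitem{SS} D. Shepelyansky and C. Sire, \emph{Quantum evolution in a dynamical quasi-crystal}, Europhys. Lett. \textbf{20} (1992), 95--100.

\bibitem{Siu} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. \textbf{27} (1974), 53--156.

\bibitem{Thomas} L. E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973), 335--343.

\bibitem{Wiener} N. Wiener, \emph{The ergodic theorem}, Duke Math. J. \textbf{5} (1939), 1--18.

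\bibitem{ZZSUC} G. M. Zaslavsky, M. Yu. Zakharov, R. Z. Sagdeev, D. A. Usikov and A. A. Chernikov, \emph{Stochastic web and diffusion of particles in a magnetic field}, Sov. Phys. JETP \textbf{64} (1986), 294--303.

\end{thebibliography}

\end{document}
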